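\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,shuffle}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\mon}{\mathcal{M}_{0,n}}
\newcommand{\monbar}{\overline{\mathcal{M}}_{0,n}}
\newcommand{\pt}{\mathrm{PT}}
\newcommand{\lc}{\mathrm{LC}}
\newcommand{\gr}{\mathrm{Gr}}

\title{Parke--Taylor Varieties by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Parke--Taylor functions of $n$ particles parametrize a subvariety of $\pp^{(n-2)!-1}$. Hollering and Pavlov proved that an explicit linear change of coordinates turns this variety into the log canonical embedding of $\monbar$ in Kapranov's coordinates. We give a short proof of their theorem. Up to a common factor, each Parke--Taylor function is a product of differences of Kapranov coordinates, and these products are the Lagrange basis for a set of $(n-2)!$ points with entries $0$ and $1$. The interpolation formula gives the change of coordinates and its invertibility at the same time, along with a closed formula for the inverse.
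\end{abstract}

\maketitle

\section{Introduction}

Every ordering $\sigma$ of $n$ particles determines a \emph{Parke--Taylor function}
\begin{equation}\label{eq:pt}
f_\sigma=\frac{1}{p_{\sigma_1\sigma_2}\,p_{\sigma_2\sigma_3}\cdots p_{\sigma_n\sigma_1}}
\end{equation}
of the Pl\"ucker coordinates of $\gr(2,n)$. These functions take their name from the formula of Parke and Taylor for gluon amplitudes \cite{PT}. The $(n-2)!$ functions with $\sigma_1=1$ and $\sigma_2=2$ parametrize the \emph{Parke--Taylor variety} $\pt_n\subset\pp^{(n-2)!-1}$.

The same projective space contains the log canonical embedding $\lc_n$ of the moduli space $\monbar$, which Keel and Tevelev \cite{KT} factored through the Segre embedding of $\pp^1\times\cdots\times\pp^{n-3}$. Hollering and Pavlov \cite[Theorem 3.9]{HP} proved that $\pt_n$ and $\lc_n$ are linearly isomorphic, and gave a recursion for the isomorphism. The purpose of this note is to prove both assertions by a simpler argument.

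The idea is to work with multilinear forms on $\pp^1\times\cdots\times\pp^{n-3}$ rather than with rational functions on the moduli space. To each $\sigma$ we attach a product of linear forms $F_\sigma$ and a point $e^\sigma$ with entries $0$ and $1$. A three-term Pl\"ucker relation shows that $F_\sigma$ restricts to $f_\sigma$, up to a common factor. Comparing two words shows that $F_\sigma(e^\tau)=\delta_{\sigma\tau}$. Hence the $F_\sigma$ are a basis, and the coefficients of any multilinear form in this basis are its values at the points $e^\tau$. For a Segre monomial these values can be read off, and the result is Theorem \ref{thm:main}.

Several routes to the theorem, or to parts of it, are known. The proof in \cite{HP} is an induction starting from the case $n=5$. Its inductive step evaluates a sum of Parke--Taylor functions by repeated use of Pl\"ucker relations, and a second induction locates pivots to prove invertibility. Hollering, Pavlov and Pratt \cite[Theorem 5.6]{HPP} recover the fact that $\pt_n$ is the log canonical compactification within a general theory of canonical forms, which rests on the Hodge-theoretic work of Brown and Dupont \cite{BD}. That statement does not include the change of coordinates. Earlier, Brown, Carr and Schneps \cite[Section 2.2]{BCS} showed that the Parke--Taylor forms with two fixed adjacent labels are a basis of $H^{n-3}(\mon)$, using Arnold's basis and a shuffle identity proved by induction. Together with \cite{KT}, this also identifies $\pt_n$ with $\lc_n$. Finally, the expansion of a Segre coordinate is a case of a known formula for trees, going back to Greene \cite{Greene}; see also \cite{BF}. Gao, He and Zhang \cite[Section 3.1]{GHZ} prove that formula for Parke--Taylor functions by induction and comparison of residues, and take linear independence as known.

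The proof below needs no cohomology, no induction on $n$, no summation identity and no separate argument for invertibility. It quotes only the theorem of Keel and Tevelev that $\lc_n$ is the log canonical embedding. As in \cite{HP}, that theorem serves to identify the target and plays no part in constructing the isomorphism.

Our ingredients have precedents. The ratio in Lemma \ref{lem:product} is the \emph{inverse soft factor} of physics (see e.g.\ \cite{Bul}), and it also appears in the inductive step of \cite{HP}. The entries of $e^\tau$ are the Heaviside functions of Varchenko and Gelfand \cite{VG} for the braid arrangement. Lemma \ref{lem:delta} is an elementary counterpart of the duality between Parke--Taylor forms and comb-shaped trees (see e.g.\ \cite{FM}). Our contribution is to combine these into an interpolation argument.

Section \ref{sec:prelim} introduces the two varieties. Section \ref{sec:main} states the theorem, illustrates it for $n=5$, and proves it.

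\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$ and fix $n\geq4$. Represent a point of $\gr(2,n)$ by a $2\times n$ matrix, and let $p_{ij}$ be the determinant of columns $i$ and $j$, in that order. Thus $p_{ij}=-p_{ji}$ and $p_{ii}=0$, and for all indices, distinct or not,
\begin{equation}\label{eq:plucker}
p_{ab}p_{cd}-p_{ac}p_{bd}+p_{ad}p_{bc}=0.
\end{equation}
The moduli space $\mon$ is the set of matrices with $p_{ij}\neq0$ for all $i\neq j$, modulo row operations and rescaling of columns. Both maps defined below are unchanged by these operations.

\begin{definition}
Let $\Sigma_n$ be the set of permutations $\sigma=\sigma_1\cdots\sigma_n$ of $\{1,\dots,n\}$ with $\sigma_1=1$ and $\sigma_2=2$. Let $\varphi_n:\mon\to\pp^{(n-2)!-1}$ be the map with coordinates $z_\sigma=f_\sigma$ for $\sigma\in\Sigma_n$. The \emph{Parke--Taylor variety} $\pt_n$ is the closure of its image.
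\end{definition}

For $4\le k\le n$ and $1\le j<k$, define the \emph{Kapranov coordinates}
\[
y_{kj}=\frac{p_{j1}}{p_{jk}}.
\]
Note that $y_{k1}=0$. If the $j$-th column is $(1,x_j)^T$, then $y_{kj}=(x_1-x_j)/(x_k-x_j)$, which is the expression used in \cite{MR} and \cite[Definition 3.5]{HP}.

\begin{definition}
The \emph{iterated Kapranov map} $\Omega_n:\mon\to\pp^1\times\cdots\times\pp^{n-3}$ has components $[y_{k2}:\cdots:y_{k,k-1}]$ for $k=4,\dots,n$. Its composition with the Segre embedding is the map $\Phi_n:\mon\to\pp^{(n-2)!-1}$ with coordinates
\[
t_i=\prod_{k=4}^n y_{k,\,i_{k-3}+1},\qquad i=(i_1,\dots,i_{n-3}),\quad 1\le i_s\le s+1.
\]
We write $\lc_n$ for the closure of the image of $\Phi_n$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1, Corollaries 2.6 and 2.7]{KT}}]\label{thm:KT}
The map $\Phi_n$ extends to a closed embedding of $\monbar$ with image $\lc_n$. It is the embedding given by the complete linear system $|K_{\monbar}+\partial|$, where $\partial=\monbar\setminus\mon$ is the boundary divisor.
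\end{theorem}

\section{Parke--Taylor coordinates on $\monbar$}\label{sec:main}

In this section we compare $\varphi_n$ with $\Phi_n$. We first replace the functions $y_{kj}$ by independent variables $Y_{kj}$, for $4\le k\le n$ and $2\le j<k$, and we set $Y_{k1}=0$. Let $V$ be the vector space with basis the monomials
\[
m_i=\prod_{k=4}^n Y_{k,\,i_{k-3}+1}.
\]
So $V$ consists of the forms that are linear in each group of variables $Y_{k2},\dots,Y_{k,k-1}$, and
\[
\dim V=2\cdot3\cdots(n-2)=|\Sigma_n|.
\]

For $\sigma\in\Sigma_n$, rotate $\sigma$ to the word $2\,\sigma_3\cdots\sigma_n\,1$, and let $\sigma|_k$ be what remains of this word when the letters larger than $k$ are deleted. Each $\sigma|_k$ with $k\geq3$ begins with $2$ and ends with $1$, and $\sigma|_3=231$.

\begin{definition}
For $\sigma\in\Sigma_n$ and $4\le k\le n$, let $\ell_k$ and $r_k$ be the left and right neighbors of $k$ in $\sigma|_k$. Define
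\[
F_\sigma=\prod_{k=4}^n\bigl(Y_{k\ell_k}-Y_{kr_k}\bigr)\in V.
\]
For each index $i=(i_1,\dots,i_{n-3})$, define
\[
B_i=\{\tau\in\Sigma_n\ :\ i_{k-3}+1\text{ is to the left of }k\text{ in }\tau\text{ for all }4\le k\le n\}.
\]
Let $L_n$ be the square matrix whose $(i,\tau)$ entry is $1$ if $\tau\in B_i$ and $0$ otherwise. It represents the substitution $t_i\mapsto\sum_{\tau\in B_i}z_\tau$.
\end{definition}

Following \cite{HP}, for $\sigma\in\Sigma_{n-1}$ and $2\le j<n$ we write $\shuffle_jz_\sigma$ for the sum of all $z_\tau$ such that $\tau$ arises from $\sigma$ by inserting $n$ somewhere to the right of $j$. Parts (1) and (2) of the next theorem are \cite[Theorem 3.9]{HP}.

\begin{theorem}\label{thm:main}
Let $n\ge4$.
\begin{enumerate}
\item The matrix $L_n$ is invertible and $\Phi_n=L_n\circ\varphi_n$. Hence $L_n$ carries $\pt_n$ onto $\lc_n$, and $\varphi_n$ extends to a closed embedding of $\monbar$ with image $\pt_n$, given by the complete log canonical system.
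\item For $n\ge5$, the isomorphism $L_n$ is obtained from $L_{n-1}$ by the rule
\[
t_{i_1\ldots i_{n-3}}\mapsto\sum_{\sigma\in B_{i_1\ldots i_{n-4}}}\shuffle_{i_{n-3}+1}z_\sigma.
\]
\item The inverse substitution sends $z_\sigma$ to the linear form obtained by expanding $F_\sigma$ and replacing each $m_i$ by $t_i$.
\end{enumerate}
\end{theorem}

Before the proof, we record a consequence and an example.

\begin{corollary}
The entries of $L_n^{-1}$ lie in $\{0,1,-1\}$, and $\det L_n=\pm1$.
\end{corollary}

\begin{proof}
The factors of $F_\sigma$ involve disjoint sets of variables, so its nonzero coefficients are $\pm1$. Thus $L_n$ and $L_n^{-1}$ are both integer matrices.
\end{proof}

\begin{example}
Let $n=5$ and $\sigma=12453$. Then $\sigma|_4=2431$ and $\sigma|_5=24531$, so
\[
F_\sigma=(Y_{42}-Y_{43})(Y_{54}-Y_{53})=m_{13}-m_{12}-m_{23}+m_{22}.
\]
The set $B_{13}$ consists of the permutations in $\Sigma_5$ in which $4$ precedes $5$. In full, $L_5$ and its inverse are
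\begin{align*}
t_{11}&=\textstyle\sum_{\tau\in\Sigma_5}z_\tau, & z_{12543}&=t_{11}-t_{13}-t_{21}+t_{23},\\
t_{12}&=z_{12345}+z_{12354}+z_{12435}, & z_{12435}&=t_{12}-t_{22},\\
t_{13}&=z_{12345}+z_{12435}+z_{12453}, & z_{12453}&=t_{13}-t_{12}-t_{23}+t_{22},\\
t_{21}&=z_{12345}+z_{12354}+z_{12534}, & z_{12534}&=t_{21}-t_{22},\\
t_{22}&=z_{12345}+z_{12354}, & z_{12354}&=t_{22}-t_{23},\\
t_{23}&=z_{12345}, & z_{12345}&=t_{23}.
\end{align*}
The left column is the map from which the recursion of \cite{HP} starts. By part (2), our $L_n$ is therefore the isomorphism of \cite{HP} for every $n\ge5$.
\end{example}

The proof consists of evaluating $F_\sigma$ twice. The first evaluation is at the Kapranov coordinates $y=(y_{kj})$ of a point of $\mon$.

\begin{lemma}\label{lem:product}
We have $F_\sigma(y)=c\,f_\sigma$, where $c=p_{12}p_{23}p_{31}\prod_{k=4}^np_{k1}$ is nonzero and independent of $\sigma$.
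\end{lemma}

\begin{proof}
Define $f_{\sigma|_k}$ by the cyclic product \eqref{eq:pt} for the word $\sigma|_k$, and write $\ell=\ell_k$, $r=r_k$. Inserting $k$ into $\sigma|_{k-1}$ replaces the factor $p_{\ell r}$ of the denominator by $p_{\ell k}p_{kr}$. By \eqref{eq:plucker} with the indices $\ell,1,r,k$,
\[
y_{k\ell}-y_{kr}
=\frac{p_{\ell1}p_{rk}-p_{r1}p_{\ell k}}{p_{\ell k}\,p_{rk}}
=p_{k1}\,\frac{p_{\ell r}}{p_{\ell k}\,p_{kr}}
=p_{k1}\,\frac{f_{\sigma|_k}}{f_{\sigma|_{k-1}}}.
\]
Multiply over $k=4,\dots,n$, and use $f_{\sigma|_n}=f_\sigma$ and $f_{\sigma|_3}=1/(p_{12}p_{23}p_{31})$.
\end{proof}

The second evaluation is at the points $e^\tau=(e^\tau_{kj})$, for $\tau\in\Sigma_n$, given by
\[
e^\tau_{kj}=\begin{cases}1&\text{if $j$ is to the left of $k$ in $\tau|_k$,}\\0&\text{otherwise.}\end{cases}
\]
This agrees with the convention $Y_{k1}=0$, because $\tau|_k$ ends with $1$.

\begin{lemma}\label{lem:delta}
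For $\sigma,\tau\in\Sigma_n$, the value $F_\sigma(e^\tau)$ is $1$ if $\sigma=\tau$ and $0$ otherwise.
\end{lemma}

\begin{proof}
If $\sigma=\tau$, every factor of $F_\sigma(e^\tau)$ equals $1-0$. Otherwise, take the least $k\geq4$ with $\sigma|_k\neq\tau|_k$. These two words arise by inserting $k$ into different gaps of the same word. For $\sigma$ it is the gap between $\ell_k$ and $r_k$. So in $\tau|_k$ the letters $\ell_k$ and $r_k$ lie on the same side of $k$, and the factor $e^\tau_{k\ell_k}-e^\tau_{kr_k}$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:delta} the forms $F_\tau$ are linearly independent. There are $\dim V$ of them, so they are a basis of $V$, and by the same lemma every $G\in V$ satisfies $G=\sum_\tau G(e^\tau)F_\tau$. The value $m_i(e^\tau)$ is $1$ if $\tau\in B_i$ and $0$ otherwise. Hence
\begin{equation}\label{eq:interp}
m_i=\sum_{\tau\in B_i}F_\tau .
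\end{equation}
Thus $L_n$ is the transition matrix between two bases of $V$. It is therefore invertible, and its inverse expresses the $F_\sigma$ in terms of the $m_i$. This gives (3).

Now set $Y=y$ in \eqref{eq:interp}. Lemma \ref{lem:product} gives $m_i(y)=c\sum_{\tau\in B_i}f_\tau$ for all $i$, that is, $\Phi_n=L_n\circ\varphi_n$. Taking closures gives $L_n(\pt_n)=\lc_n$, and composing the embedding of Theorem \ref{thm:KT} with $L_n^{-1}$ gives the extension of $\varphi_n$. This proves (1).

Finally, by definition, $\tau$ lies in $B_{i_1\ldots i_{n-3}}$ exactly when deleting $n$ leaves an element of $B_{i_1\ldots i_{n-4}}$ and $n$ stands to the right of $i_{n-3}+1$. This is (2).
\end{proof}

\begin{remark}
The interpolation points come from the boundary of $\monbar$. Put $x_1=0$ and $x_{\tau_a}=\varepsilon^a$ for $2\le a\le n$. As $\varepsilon\to0$, the function $y_{kj}=x_j/(x_j-x_k)$ tends to $e^\tau_{kj}$. The limiting stable curve is a chain of $n-2$ lines carrying the marked points in the order $2,\tau_3,\dots,\tau_n,1$. By Lemmas \ref{lem:product} and \ref{lem:delta}, the Parke--Taylor embedding sends these $(n-2)!$ chains to the coordinate points of $\pp^{(n-2)!-1}$.
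\end{remark}

\begin{remark}
The set $B_i$ consists of the permutations in which none of $n-3$ prescribed pairs is an inversion. It is therefore a lower order ideal in the right weak order, a fact proved by induction in \cite[Section 3]{HP}. Equivalently, after dropping the initial letter $1$, it is the set of linear extensions of the tree rooted at $2$ in which $3$ has parent $2$ and each $k\ge4$ has parent $i_{k-3}+1$. This is the link with the tree formula of \cite{Greene,BF,GHZ}.
\end{remark}

\end{document}
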